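# Small-ball factorization for dependent scores and arbitrary eigenvalue decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bongiorno and Goia factorize the small-ball probability of a Hilbert random element into the joint density of its first $d$ scores and a volume term. They require exponentially decaying eigenvalues and leave slower decay open. We prove a factorization with relative error tending to zero for every summable spectrum and for a wide class of dependent, non-Gaussian scores. For polynomial and faster decay we determine the optimal class of centres. For exponential decay we reduce the undetermined factor in the volume term from $e^{\delta d}$ to a constant.

## 1. Introduction

Let $(\xi_j)$ be orthonormal in a Hilbert space, let $\lambda_1\ge\lambda_2\ge\dots>0$ be summable, and let
$$X=\sum_j\sqrt{\lambda_j}\,Z_j\xi_j,\qquad x_a=\sum_j\sqrt{\lambda_j}\,a_j\xi_j,\qquad \varphi(a,\varepsilon)=P(\|X-x_a\|\le\varepsilon).$$
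The main example is the Karhunen–Loève expansion. The sequence $a$ is always bounded, which is condition (A-2) of [BG].

Let $g_d$ be the density of $(Z_1,\dots,Z_d)$. Then
$$f_d(a)=g_d(a_1,\dots,a_d)\big/\sqrt{\lambda_1\cdots\lambda_d}$$
is the density of the first $d$ components of $X$ at $x_a$. Write $V_d(\varepsilon)$ for the volume of the $d$-dimensional ball of radius $\varepsilon$, and $T_n=\sum_{j>n}\lambda_j$.

The factorization problem asks for $d(\varepsilon)\to\infty$ and $\phi(\varepsilon)$, both independent of the centre, such that
$$\varphi(a,\varepsilon)\sim f_{d(\varepsilon)}(a)\,\phi(\varepsilon)\qquad(\varepsilon\to0).\tag{F}$$
If (F) holds at $a=0$, we may take $\phi(\varepsilon)=\varphi(0,\varepsilon)/f_{d(\varepsilon)}(0)$. We always do so.

### Previous results

* Delaigle and Hall [DH, Theorem 4.2] treat independent scores. They prove $\varphi=f_dV_d\,e^{o(d)}$ for super-exponential decay, $\lambda_{n+1}/\lambda_n\to0$. For exponential decay, $T_n=O(\lambda_n)$, the error factor is $e^{\pm\delta d}$ with $\delta$ arbitrarily small.
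* Bongiorno and Goia [BG, Theorem 4] state the same estimates for dependent scores. Their Theorem 3 states $\varphi\sim f_dV_d$ for hyper-exponential decay, $nT_n=o(\lambda_n)$. Their discussion D.6 leaves slower-than-exponential decay open. For fixed $d$ their formula contains a centre-dependent correction, which is amended in their erratum and studied in [ABG].
* For arbitrary spectra, the *intensity* $\lim_{\varepsilon\to0}\varphi(a,\varepsilon)/\varphi(0,\varepsilon)$ is classical for Gaussian scores [Bo, Corollary 4.7.8]. Its negative logarithm is the Onsager–Machlup functional. Ayanbayev, Klebanov, Lie and Sullivan [AKLS] compute it for $a\in\ell^2$ and i.i.d. scores with a smooth, symmetric, unimodal density. They also cover norms and some densities that we do not. These results pass to continuous reweightings of the law. Particular non-product laws built from Gaussian measures are studied in [GS, LST].
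* For independent scores, Laplace-transform methods give sharp small-deviation asymptotics [Li]. See [NP] for the Gaussian theory.

### What is new

1. Theorem 1 is a non-asymptotic comparison of $\varphi$ with $f_d$ for every spectrum and every $d$. It assumes no independence, mixing, symmetry or convexity.
2. Theorem 2 deduces (F), and the existence of the intensity, with no condition on the eigenvalues. This answers the question in [BG, D.6] for our class of laws.
3. Theorem 3 finds the optimal class of centres for polynomial and faster decay. For sign-symmetric laws it is strictly larger than the reproducing kernel space $\{a\in\ell^2\}$. For skewed laws it need not contain that space.
4. Theorem 4 sharpens the volume term. It gives $\varphi\asymp f_dV_d$ for exponential decay, and extends the $e^{o(d)}$ formula to all spectra with $T_n=o(n\lambda_n)$.

Our main hypothesis is not implied by assumption (A-3) of [BG]. Some change is unavoidable: Proposition 5 shows that (A-3) does not imply (F) for any spectrum. It also shows that Theorem 3 of [BG] cannot hold along all radii.

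## 2. Results

**Hypothesis (H).** There are constants $K\ge1$, $p\ge0$ and numbers $\kappa_{ij}\ge0$ with $\sum_{j\ne i}\kappa_{ij}\le K$ for all $i$, such that the following holds. For every $n$, $g_n=e^{-U_n}$ with $U_n\in C^2(\mathbb R^n)$, and for distinct $i,j\le n$,
$$|\partial_i^2U_n(z)|\le K(1+|z_i|)^p,\qquad|\partial_i\partial_jU_n(z)|\le\kappa_{ij}.\tag{H1}$$
Moreover, with $q=3p+4$ and for all values of the conditioning variables,
$$E\big[(1+|Z_i|)^q\ \big|\ Z_l:\ l\le n,\ l\ne i\big]\le K.\tag{H2}$$
We put $\kappa_{ii}=1$. The interactions $\kappa_{ij}$ need not be small.

Some statements use one or both of the following extra conditions.

* **(S)** Each $g_n$ is even in each coordinate.
* **(H3)** Each $U_n$ is $C^3$, and $|\partial_i^3U_n(z)|\le K(1+|z_i|)^p$.

**Examples.** (H) holds for i.i.d. scores whose density $e^{-u}$ is Gaussian, logistic, Student with more than four degrees of freedom, a finite location mixture of Gaussians, or proportional to $e^{-|t|^r}$ with $r\ge2$.

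It also holds for the Markov chain with initial density $e^{-u}$ and transition density proportional to $e^{-u(t)-J(s,t)}$, if $J$ and its first two derivatives are bounded. Indeed, only neighbours interact, and each conditional density in (H2) is within constant factors of $e^{-u}$. The choice $u=t^2/2+\mathrm{const}$, $J=c\cos s\cos t$, with any $c\neq0$, gives uncorrelated dependent scores that also satisfy (S) and (H3).

### The main estimate

Fix $A\ge1$. Let $\theta\in(0,\frac12]$ be a sufficiently small constant, depending only on $A$ and the constants in the hypotheses. For small $\varepsilon$ define
$$N=\max\{k:\theta k\lambda_k\ge\varepsilon^2\},\qquad h=\frac{\varepsilon}{\sqrt N},\qquad D=\min\{k\ge N:T_k\le\theta\varepsilon^2\}.$$
Since $k\lambda_k\to0$, the number $N$ is finite, and $N\to\infty$ as $\varepsilon\to0$. By definition,
$$\theta\lambda_{N+1}<h^2\le\theta\lambda_N.\tag{1}$$
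For any $d\ge1$ define
$$\sigma_j=\begin{cases}\min(1,h/\sqrt{\lambda_j}),&j\le d,\\ 1,&j>d,\end{cases}\qquad\quad
\omega_i=\begin{cases}\sum_j\kappa_{ij}\sigma_j,&i\le d,\\ \min(1,D\lambda_i/\varepsilon^2),&i>d.\end{cases}$$
Finally, put
$$G_{d,\varepsilon}(a)=\log\frac{\varphi(a,\varepsilon)}{\varphi(0,\varepsilon)}-\log\frac{f_d(a)}{f_d(0)}.$$
Thus (F) says that $G_{d(\varepsilon),\varepsilon}(a)\to0$.

**Theorem 1.** *Assume (H). There is $C=C(K,p,A)$ such that, whenever $N\ge18$, $d\ge1$ and $\|a\|_\infty,\|a'\|_\infty\le A$:*

*(a)* $\ |G_{d,\varepsilon}(a)-G_{d,\varepsilon}(a')|\le C\sum_i\omega_i|a_i-a_i'|$;

*(b) under (S),* $\ |G_{d,\varepsilon}(a)|\le C\sum_i\min(\omega_i|a_i|,\,a_i^2)$;

*(c) under (S) and (H3),* $\ |G_{d,\varepsilon}(a)|\le C\sum_i\sqrt{\omega_i}\,a_i^2$.

Write $Q(a)=\{u:|u_j|\le|a_j|\text{ for all }j\}$.

**Theorem 2 (every spectrum).** *Assume (H). Suppose that $a\in\ell^1$, or that (S) holds and $a\in\ell^2$. Then (F) holds uniformly on $Q(a)$ for every choice of $d(\varepsilon)\to\infty$. Moreover, both limits below exist, and*
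$$\lim_{\varepsilon\to0}\frac{\varphi(a,\varepsilon)}{\varphi(0,\varepsilon)}=\lim_{d\to\infty}\frac{f_d(a)}{f_d(0)}\in(0,\infty).$$

### The optimal class of centres

Let $B_1,B_2,\dots$ be the nonempty sets among $\{j:2^{-k-1}<\lambda_j\le2^{-k}\}$, $k\in\mathbb Z$, in increasing order. For $s=1,2$ put
$$\mathcal C_s=\Big\{a:\ \sum_{j\in B_m}|a_j|^s\to0\ \text{ as }m\to\infty\Big\}.$$

**Theorem 3.** *(a) Assume (H) and*
$$T_n\le Ln\lambda_n\ \text{ for all }n,\qquad\sup_i\sum_j\kappa_{ij}|i-j|^3<\infty,\tag{2}$$
*where $L$ is a constant. Take $d(\varepsilon)=\max\{k:k\lambda_k\ge\varepsilon^2\}$. Then (F) holds uniformly on $Q(a)$ for every $a\in\mathcal C_1$. Under (S) and (H3), it holds uniformly on $Q(a)$ for every $a\in\mathcal C_2$.*

*(b) Conversely, let the spectrum be arbitrary. Suppose that, for some $d(\varepsilon)\to\infty$, (F) holds at each point of $Q(a)$. If the scores are i.i.d. standard Gaussian, then $a\in\mathcal C_2$. If they are i.i.d. with the centred, unit-variance density*
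$$g(t)=\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,(1+\psi(t)),\qquad\psi(t)=\tfrac12\big(t-\tfrac23t^3\big)e^{-t^2/2},\tag{3}$$
*then $a\in\mathcal C_1$.*

Since $|\psi|\le\frac12$ and $\psi$ has bounded derivatives, the law (3) satisfies (H). So $\mathcal C_1$ and $\mathcal C_2$ are the largest classes, closed under shrinking coordinates, for which (a) can hold.

For exponential decay the blocks have bounded size, and both conditions reduce to $a_j\to0$. For $\lambda_j\asymp j^{-\beta}$ with $\beta>1$, they read $\sum_{n<j\le2n}|a_j|^s\to0$. In that case $(j\log(j+1))^{-1/2}$ lies in $\mathcal C_2\setminus\ell^2$, while $1/j$ lies in $\ell^2\setminus\mathcal C_1$.

### The volume term

For exponential decay we can also work under a local hypothesis at a single centre $a$.

**(Loc)** Each $g_n$ is positive and $C^2$. There are $K,r_0>0$ such that, for all $n$ and all $z$ with $\sum_{j\le n}\lambda_j(z_j-a_j)^2\le r_0^2$,
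$$|\partial_i^2g_n(z)|\le Kg_n(a_1,\dots,a_n)\quad(i\le n),\qquad E[Z_j^2\mid(Z_1,\dots,Z_n)=z]\le K\quad(j>n).$$

The first inequality is the diagonal part of (A-3) in [BG]. The second is an addition. It controls the conditional expectation introduced in their erratum, and it is automatic for independent standardized scores.

**Theorem 4.** *(a) Assume (H) or (Loc), and $T_n\le L\lambda_n$ for all $n$. Then $\varphi(a,\varepsilon)\asymp f_N(a)V_N(\varepsilon)$ as $\varepsilon\to0$.*

*(b) Assume (H) or (Loc), and $\lambda_{n+1}/\lambda_n\to0$. Then $\varphi(a,\varepsilon)\sim f_N(a)V_N(\varepsilon)$ as $\log\varepsilon^{-2}\to\infty$ outside a set of density zero.*

*(c) Assume (H) and $T_n=o(n\lambda_n)$. Then*
$$\varphi(a,\varepsilon)=f_N(a)\exp\Big\{\frac N2\big[\log(2\pi e\varepsilon^2)-\log N+o(1)\big]\Big\}.$$
*Under (H), all three statements are uniform over $\|a\|_\infty\le A$.*

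Part (c) covers, for example, $\lambda_j=e^{-j^\gamma}$ for every $\gamma>0$, and $\lambda_j=j^{-\log j}$.

**Proposition 5.** *Let the spectrum be arbitrary.*

*(a) For i.i.d. standard Gaussian scores there are radii $\varepsilon_j\to0$ such that $\varphi(0,\varepsilon_j)\le\frac67f_d(0)V_d(\varepsilon_j)$ for all $d\ge1$. So the exceptional set in Theorem 4(b) cannot be removed by any choice of dimension.*

*(b) There are standardized, uncorrelated scores that satisfy (Loc) and (A-3) of [BG] at both $0$ and $e_1=(1,0,0,\dots)$, and for which (F) cannot hold at both centres.*

## 3. Estimates under the law conditioned on a ball

The method is integration by parts along vector fields tangent to spheres, as in the virial identities of statistical mechanics. It replaces the Laplace transform, which no longer factorizes for dependent scores.

Assume (H), $\|a\|_\infty\le A$ and $n\ge N\ge18$. Constants $C$ depend only on $K,p,A$. Put
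$$w_j=Z_j-a_j,\qquad y_j=\sqrt{\lambda_j}\,w_j,\qquad b_j=\partial_jU_n(Z_1,\dots,Z_n).$$
Let $\varphi_n(r)=P(y_1^2+\dots+y_n^2\le r^2)$. Write $P_{n,r}$ and $E_{n,r}$ for probability and expectation conditioned on this event. Let $e^{-W}$ be the density of $y=(y_1,\dots,y_n)$. Then
$$e^{-W(0)}=f_n(a),\qquad\partial_jW=b_j/\sqrt{\lambda_j},\qquad y_j\partial_jW=w_jb_j.$$

We use three basic facts. The first is
$$|b_i|\le C(1+|w_i|)^{p+1}.\tag{4}$$
To prove it, freeze the other coordinates and let $e^{-u}$ be the conditional density of $Z_i$. By (H1), $|u'(t)-u'(0)|\le K(1+|t|)^{p+1}$. By (H2), $u'e^{-u}$ is integrable, so its integral is zero. Hence $|u'(0)|\le K^2$, and (4) follows.

The second is
$$E_{n,r}\big[(1+|w_i|)^q\ \big|\ w_l:\ l\le n,\ l\ne i\big]\le C.\tag{5}$$
Given the other coordinates, the ball imposes a constraint of the form $|w_i|\le\rho$. Such a constraint can only decrease the mean of an increasing function of $|w_i|$. So (5) follows from (H2).

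The third is the divergence theorem. If $Y$ is a smooth vector field with $Y(y)\cdot y=0$, then
$$E_{n,r}[\operatorname{div}Y]=E_{n,r}[Y\cdot\nabla W].\tag{6}$$

**Lemma 6.** *If $\theta$ is small enough, then for $0<r\le\varepsilon$, $0<\delta\le1$ and $j\le n$,*
$$\varphi_n(\delta r)\le\delta^{N/2}\varphi_n(r),\qquad E_{n,r}\,y_j^2\le Cr^2/N.$$

*Proof.* Write $E=E_{n,r}$. Since $q>p+2$, (4) shows that for each $\eta>0$ there is $C_\eta$ with
$$|w_lb_l|\le\eta(1+|w_l|)^q+C_\eta w_l^2.$$
On the ball, $\sum_{l\le N}w_l^2\le\varepsilon^2/\lambda_N\le\theta N$. Put $I=\{1,\dots,N\}\setminus\{j\}$. Apply (5), and choose first $\eta$ and then $\theta$ so that $C\eta+C_\eta\theta\le\frac14$. This gives
$$E\sum_{l\le N}|w_lb_l|\le\frac N4,\qquad E\Big[y_j^2\sum_{l\in I}|w_lb_l|\Big]\le\frac N4\,Ey_j^2.\tag{7}$$

The field $(y_1,\dots,y_N,0,\dots,0)$ has normal component at most $r$ on the sphere of radius $r$. The divergence theorem and (7) therefore give
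$$r\varphi_n'(r)\ge\varphi_n(r)\,E\Big[N-\sum_{l\le N}w_lb_l\Big]\ge\frac N2\varphi_n(r).$$
Integrating in $r$ proves the first claim.

For the second, apply (6) to $Y=\sum_{l\in I}(y_ly_j^2\,e_l-y_l^2y_j\,e_j)$, where $(e_l)$ is the standard basis. We obtain
$$|I|\,Ey_j^2=E\sum_{l\in I}y_l^2+E\Big[y_j^2\sum_{l\in I}w_lb_l\Big]-E\Big[w_jb_j\sum_{l\in I}y_l^2\Big].$$
By (7), (4) and (5), the right side is at most $r^2+\frac N4Ey_j^2+Cr^2$. Since $|I|\ge N-1$, the claim follows. ∎

**Lemma 7.** *If $\theta$ is small enough and $n\ge D$, then $\varphi_n(\varepsilon)\ge\frac12\varphi_D(\varepsilon/2)$, and for every $i\le n$,*
$$|E_{n,\varepsilon}\,b_i|\le C\min(1,D\lambda_i/\varepsilon^2).$$

*Proof.* By (H2), the conditional mean of $\sum_{D<j\le n}y_j^2$ given $Z_1,\dots,Z_D$ is at most $CT_D\le C\theta\varepsilon^2$. This is at most $\frac38\varepsilon^2$ for small $\theta$. By Markov's inequality, the sum is at most $\frac34\varepsilon^2$ with conditional probability at least $\frac12$. This proves the first claim.

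Put $\bar y=(y_1,\dots,y_D,0,\dots,0)$ and $R=|\bar y|$. The first claim and Lemma 6 in dimension $D$ give, for $0<\delta\le1$,
$$P_{n,\varepsilon}(R\le\delta\varepsilon/2)\le\frac{\varphi_D(\delta\varepsilon/2)}{\varphi_n(\varepsilon)}\le2\delta^{N/2}\le2\delta^9.$$
Hence $\|R^{-2}\|_4\le C\varepsilon^{-2}$, where norms refer to $P_{n,\varepsilon}$.

Now apply (6) to $Y=e_i-y_i\bar y/R^2$, which satisfies $Y\cdot y=0$. The singularity is harmless. Indeed, $|Y|=O(1/R)$ on the ball, so the flux through $\{R=t\}$ is $O(t^{D-2})$ and vanishes as $t\to0$. Since $\operatorname{div}Y=-(D-2+\mathbf 1_{i\le D})\,y_i/R^2$, we get
$$E_{n,\varepsilon}\,b_i=\lambda_i\,E_{n,\varepsilon}\Big[\frac{w_i}{R^2}\Big(\sum_{l\le D}w_lb_l-D+2-\mathbf 1_{i\le D}\Big)\Big].$$
Because $\frac43(p+3)\le q$, (4) and (5) give $\|w_iw_lb_l\|_{4/3}+\|w_i\|_{4/3}\le C$. Hölder's inequality then yields the bound $CD\lambda_i/\varepsilon^2$. The bound $C$ follows directly from (4) and (5). ∎

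## 4. Proofs of the factorization theorems

### Proof of Theorem 1

Take $n\ge\max(d,D)$, and regard $F(a)=\log\varphi_n(\varepsilon)-\log f_d(a)$ as a function on $[-A,A]^n$. As $n\to\infty$, $\varphi_n(\varepsilon)$ decreases to $\varphi(a,\varepsilon)$, which is positive by Lemma 7. So it suffices to bound the increments of $F$ uniformly in $n$.

**(a)** The probability $\varphi_n(\varepsilon)$ is the integral of $g_n(a+w)$ over a fixed compact set of $w$. Therefore
$$\partial_{a_i}\log\varphi_n(\varepsilon)=-E_{n,\varepsilon}\,b_i.$$
For $i>d$, Lemma 7 gives $|\partial_iF|\le C\omega_i$.

Let $i\le d$, and let $E_*$ denote expectation given $Z_j=a_j$ for all $j\le d$. By (4), when $z,z_0$ range over a bounded subset of $\mathbb R^d$, both $g_n(z,z')$ and $|\partial_ig_n(z,z')|$ are at most a constant times $g_n(z_0,z')$, uniformly in $z'$. So the identity $g_d(z)=\int g_n(z,z')\,dz'$ holds everywhere and may be differentiated. This gives
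$$\partial_iF=E_*b_i-E_{n,\varepsilon}\,b_i.$$
By (H1),
$$|b_i-\partial_iU_n(a)|\le C|w_i|(1+|w_i|)^p+\sum_{j\le n,\ j\ne i}\kappa_{ij}|w_j|.\tag{8}$$

Under $P_{n,\varepsilon}$, Lemma 6 and (5) give $\|w_j\|_2\le C\sigma_j$ for all $j\le n$. By Cauchy–Schwarz, the right side of (8) has mean at most $C\omega_i$.

Under $E_*$, we have $w_j=0$ for $j\le d$, and $E_*|w_j|\le C=C\sigma_j$ for $j>d$ by (H2). So the mean is again at most $C\omega_i$.

Thus $|\partial_iF|\le C\omega_i$ on the whole cube, for every $i$. This proves (a).

**(b)** Under (S), $F$ is even in each coordinate, so $\partial_iF=0$ wherever $a_i=0$. Also
$$\partial_{a_i}^2\log\varphi_n(\varepsilon)=\operatorname{Var}_{n,\varepsilon}(b_i)-E_{n,\varepsilon}\,\partial_i^2U_n.$$
By (H1), (4) and (5), it follows that $|\partial_i^2F|\le C$. Hence $|\partial_iF|\le C\min(\omega_i,|a_i|)$. Integrating one coordinate at a time proves (b).

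**(c)** The third derivative $\partial_{a_i}^3\log\varphi_n(\varepsilon)$ is a fixed polynomial in the quantities $E_{n,\varepsilon}[\partial_i^kg_n/g_n]$, $k\le3$. By (H1), (H3) and (4), each integrand is at most $C(1+|w_i|)^{3p+3}$ in absolute value. So $|\partial_i^3F|\le C$.

We interpolate as in Landau's inequality. Regard $u=\partial_iF$ as a function of $a_i\in[-A,A]$. For $0<t\le1$, Taylor's formula gives
$$\|u'\|_\infty\le\frac2t\|u\|_\infty+\frac t2\|u''\|_\infty.$$
Taking $t=\sqrt{\omega_i/(K+1)}$ yields $\|u'\|_\infty\le C\sqrt{\omega_i}$. Since $u(0)=0$, we get $|\partial_iF|\le C\sqrt{\omega_i}\,|a_i|$, and (c) follows. ∎

### Proof of Theorem 2

Let $\varepsilon\to0$ and $d\to\infty$, with no relation between them. Since $h\le\varepsilon$, each $\sigma_j$ tends to zero. Hence each $\omega_i$ tends to zero, while $\omega_i\le K+1$. By Theorem 1(a) or (b) and dominated convergence, $G_{d,\varepsilon}\to0$ uniformly on $Q(a)$. This proves (F).

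Now $G_{d,\varepsilon}(a)$ is a function of $\varepsilon$ minus a function of $d$. Since it tends to zero jointly, both functions satisfy the Cauchy criterion and have the same finite limit. ∎

### Proof of Theorem 3(a)

Constants may now also depend on the bounds in (2). Write $d=d(\varepsilon)$.

We first show that $N\asymp d\asymp D$. By (2) and the maximality of $N$,
$$T_N\le(L+1)(N+1)\lambda_{N+1}\le(L+1)\varepsilon^2/\theta.$$
Also $T_k-T_{2k}\ge k\lambda_{2k}\ge T_{2k}/(2L)$, so doubling $k$ reduces $T_k$ by a fixed factor. Hence $D\le CN$.

Clearly $N\le d$. If $d>D$, then $(d-D)\lambda_d\le T_D\le\theta\varepsilon^2\le\frac12d\lambda_d$, so $d\le2D$. This proves the claim. Since $(d+1)\lambda_{d+1}<\varepsilon^2\le d\lambda_d$, it follows that
$$h^2\le C\lambda_d,\qquad D/\varepsilon^2\le C/\lambda_{d+1}.\tag{9}$$

Let $m(j)$ be the index of the block containing $j$. For $i\ge j$,
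$$0\le m(i)-m(j)\le i-j,\qquad\lambda_i/\lambda_j\le2^{\,1-m(i)+m(j)}.$$
So (9) gives $\omega_i\le C\,2^{-(m(i)-m(d))}$ for $i>d$. It also gives $\sigma_j\le C\big(1+(m(d)-m(j))_+\big)^{-3}$ for all $j$. For $i\le d$ and any $j$,
$$1+m(d)-m(i)\le\big(1+(m(d)-m(j))_+\big)(1+|i-j|).$$
Using the second condition in (2), we conclude that for all $i$,
$$\omega_i\le C\big(1+|m(i)-m(d)|\big)^{-3}.$$

Parts (a) and (c) of Theorem 1 now give, for $s=1$ and $s=2$ respectively,
$$\sup_{Q(a)}|G_{d,\varepsilon}|\le C\sum_m\big(1+|m-m(d)|\big)^{-3/2}\sum_{j\in B_m}|a_j|^s.$$
The kernel is summable, the block sums tend to zero, and $m(d)\to\infty$. So the right side tends to zero. ∎

## 5. Optimality

### Proof of Theorem 3(b)

Write $G_\varepsilon=G_{d(\varepsilon),\varepsilon}$. By assumption, $G_\varepsilon\to0$ pointwise on $Q(a)$.

**Step 1: the convergence is uniform.** The set $Q(a)$ is compact and metrizable in the product topology. For small $\varepsilon$, $G_\varepsilon$ is continuous on it by Theorem 1(a), because $\sum_i\omega_i<\infty$.

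Fix a sequence $r_k\to0$ and $\eta>0$. The closed sets $\{u:|G_{r_k}(u)|\le\eta\text{ for all }k\ge M\}$, $M\ge1$, cover $Q(a)$. By Baire's theorem, one of them contains a cylinder $\{u\in Q(a):u_i=u_i^*\text{ for }i\le J\}$.

Changing the first $J$ coordinates changes $G_{r_k}$ by at most $C\sum_{i\le J}\omega_i$, which tends to zero. So $\limsup_k\sup_{Q(a)}|G_{r_k}|\le\eta$. Hence
$$\sup_{Q(a)}|G_\varepsilon|\to0.\tag{10}$$

**Step 2: critical radii.** Let $E_\varepsilon$ denote expectation given $\|X\|\le\varepsilon$, and put $v_j(\varepsilon)=E_\varepsilon Z_j^2$. Since $\psi$ is odd, the sequence $(|Z_j|)$ has the same law in both cases of the theorem. So we may compute $v_j$ with Gaussian scores.

For $i>j$, apply (6) with $a=0$ to $Y=y_iy_j^2e_i-y_i^2y_je_j$, with all other coordinates frozen. This gives
$$\lambda_jv_j-\lambda_iv_i=(\lambda_j-\lambda_i)\,E_\varepsilon[Z_i^2Z_j^2].$$
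The truncation argument used for (5) gives $0\le E_\varepsilon[Z_i^2Z_j^2]\le v_j$. Therefore
$$v_j\le v_i\le(\lambda_j/\lambda_i)\,v_j.\tag{11}$$

The function $v_j$ is continuous, tends to $0$ as $\varepsilon\to0$, and tends to $1$ as $\varepsilon\to\infty$. Given $\delta\in(0,\frac13]$, let $\varepsilon_j$ be the smallest radius with $v_j(\varepsilon_j)=\delta$.

The bounded orthogonal sequence $Z_j^2-1$ tends weakly to zero in $L^2$. So $v_j(\varepsilon)\to1$ as $j\to\infty$ for each fixed $\varepsilon$, and hence $\varepsilon_j\to0$. By (11), at the radius $\varepsilon=\varepsilon_{\min B_m}$,
$$\delta\le v_i\le2\delta\qquad\text{for all }i\in B_m.\tag{12}$$
Steps 3 and 4 work at these radii.

**Step 3: Gaussian scores.** Take $\delta=\frac13$ and suppose $a\notin\mathcal C_2$. Then for some $\eta>0$ and infinitely many $m$, we have $\sum_{i\in B_m}a_i^2\ge2\eta^2$. For such $m$, choose $u\in Q(a)$ with $\|u\|_2=\eta$, supported either in $B_m\cap[1,d(\varepsilon)]$ or in $B_m\cap(d(\varepsilon),\infty)$.

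By a change of variables and sign symmetry,
$$\frac{\varphi(u,\varepsilon)}{\varphi(0,\varepsilon)}=e^{-\eta^2/2}M,\qquad M=E_\varepsilon\prod_i\cosh(u_iZ_i).$$
Expand the product in even monomials, all with nonnegative coefficients. By truncation in one coordinate at a time, the $E_\varepsilon$-mean of each monomial is at most its unconditional mean. Using (12) for the quadratic terms, we get
$$1+\eta^2/6\le M\le e^{\eta^2/2}-\eta^2/6.$$
For the first choice of support, $G_\varepsilon(u)=\log M\ge\log(1+\eta^2/6)$. For the second, $G_\varepsilon(u)\le\log(1-\eta^2e^{-\eta^2/2}/6)$. Either bound contradicts (10).

**Step 4: scores with density (3).** Put $\chi=g'/g$. Then $\chi(0)=\frac12$ and $\chi'$ is bounded. Let $\zeta$ be a standard normal variable with density $\gamma$, and put
$$v(\rho)=E\big[\zeta^2\,\big|\,|\zeta|\le\rho\big]=1-\frac{2\rho\gamma(\rho)}{P(|\zeta|\le\rho)}.$$
Then
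$$E\big[\chi(Z_i)\,\big|\,|Z_i|\le\rho\big]=\frac{g(\rho)-g(-\rho)}{P(|\zeta|\le\rho)}=(1-v(\rho))\frac{\psi(\rho)}\rho.$$
We have $0\le\frac12-\psi(\rho)/\rho\le C\min(1,\rho^2)\le C'v(\rho)$. So, for an absolute constant $C_*$,
$$\tfrac12v(\rho)\le\tfrac12-(1-v(\rho))\frac{\psi(\rho)}\rho\le C_*v(\rho).$$

Put $\mu_i=E_\varepsilon\chi(Z_i)$. Averaging over the other coordinates gives $\frac12v_i\le\frac12-\mu_i\le C_*v_i$. Fix $\delta\le\frac13$ with $2C_*\delta\le\frac14$. By (12), $\frac14\le\mu_i\le\frac12-\frac\delta2$ for $i\in B_m$. Thus, whatever $d=d(\varepsilon)$ is,
$$\big|\mu_i-\tfrac12\mathbf 1_{i\le d}\big|\ge\delta/2\qquad(i\in B_m).\tag{13}$$

Let $u$ be supported in $B_m$ with $\|u\|_1=\eta\le1$, and put $\Sigma=\sum_iu_i\chi(Z_i)$. Then
$$\frac{\varphi(u,\varepsilon)}{\varphi(0,\varepsilon)}=E_\varepsilon\prod_i\frac{g(Z_i+u_i)}{g(Z_i)}=e^{O(\eta^2)}E_\varepsilon e^{\Sigma}.$$
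By convexity, truncation and the bound $|\chi(t)|\le C(1+|t|)$,
$$E_\varepsilon e^{2|\Sigma|/\eta}\le\max_iE_\varepsilon e^{2|\chi(Z_i)|}\le C.$$
Also $|e^\Sigma-1-\Sigma|\le\eta^2e^{2|\Sigma|/\eta}$. It follows that
$$G_\varepsilon(u)=\sum_iu_i\big(\mu_i-\tfrac12\mathbf 1_{i\le d}\big)+O(\eta^2),$$
with an absolute implied constant.

Suppose $a\notin\mathcal C_1$. Then for every sufficiently small $\eta$ and infinitely many $m$, we can choose such a $u$ in $Q(a)$, with signs that make each term of the sum nonnegative. By (13), $G_\varepsilon(u)\ge\delta\eta/2-C\eta^2$. For small fixed $\eta$ this contradicts (10). ∎

### Proof of Proposition 5

**(a)** Take $\varepsilon=\varepsilon_j$ from Step 2, with $\delta=\frac13$. If $d\ge j$, then
$$f_d(0)V_d(\varepsilon)\ge E\big[e^{Z_j^2/2};\ \|X\|\le\varepsilon\big]\ge\big(1+\tfrac16\big)\varphi(0,\varepsilon).$$

If $d<j$, let $\mathcal E=\{\sum_{l\ne j}\lambda_lZ_l^2\le\varepsilon^2\}$ and $t=\varphi(0,\varepsilon)/P(\mathcal E)$. Then $P(\mathcal E)\le f_d(0)V_d(\varepsilon)$, and $Z_j$ is independent of $\mathcal E$. Split $\mathcal E$ according to whether $\|X\|\le\varepsilon$, and apply Cauchy–Schwarz to the second part:
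$$1=E[Z_j^2\mid\mathcal E]\le\tfrac13+\sqrt{3(1-t)}.$$
Hence $t\le\frac{23}{27}<\frac67$.

**(b)** Let $\zeta_j$ be i.i.d. standard normal. Put $Z_1=\zeta_1$ and $Z_j=s(\zeta_1)\zeta_j$ for $j\ge2$. Here $s$ is smooth, positive and bounded, $Es(\zeta_1)^2=1$, and $s$ equals distinct constants $s_0$ near $0$ and $s_1$ near $1$.

Near either centre, $g_n$ is a product of Gaussian densities, and all factors after the first are maximal at the centre. So all second derivatives of $g_n$ are bounded there by $Cg_n(a)$, uniformly in $n$. This gives (A-3), and (Loc) follows because $s$ is bounded.

We have
$$\log\frac{f_d(e_1)}{f_d(0)}=-\frac12+(d-1)\log\frac{s_0}{s_1},$$
while $\log(\varphi(e_1,\varepsilon)/\varphi(0,\varepsilon))$ is continuous in $\varepsilon$. If (F) held at both centres, the integer $d(\varepsilon)$ would differ by $o(1)$ from a continuous function. It would then be constant for small $\varepsilon$, contradicting $d(\varepsilon)\to\infty$. ∎

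## 6. Proof of Theorem 4

Put $\alpha=\sum_{j\le N}h/\sqrt{\lambda_j}$ and $\tau=T_N/h^2$.

**Step 1: the sizes of $\alpha$ and $\tau$.** Suppose $T_n\le L\lambda_n$, as is the case in (a) and (b). Then $T_n\le\frac L{L+1}T_{n-1}$, so $\lambda_{j+k}\le(L+1)\big(\frac L{L+1}\big)^k\lambda_j$. By (1),
$$\alpha\le C_L\frac h{\sqrt{\lambda_N}}\le C_L\sqrt\theta,\qquad\tau\le(L+1)\frac{\lambda_{N+1}}{h^2}\le\frac{L+1}\theta.\tag{14}$$

Suppose instead that $T_n=o(n\lambda_n)$. Then $T_N=\lambda_{N+1}+T_{N+1}=o(N\lambda_{N+1})$, so $\tau=o(N)$ by (1). For fixed $\delta\in(0,1)$ and $k=\lfloor(1-\delta)N\rfloor$, we have $\delta N\lambda_N\le T_k=o(N\lambda_k)$. Hence
$$\alpha\le\sum_{j\le N}\sqrt{\lambda_N/\lambda_j}\le o(N)+\delta N+1.$$
Since $\delta$ is arbitrary, $\alpha=o(N)$.

**Step 2: the first $N$ coordinates.** We claim that
$$\Big|\log\frac{\varphi_N(r)}{f_N(a)V_N(r)}\Big|\le C\alpha\qquad(0<r\le\varepsilon).\tag{15}$$
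With $n=N$, the ratio $\varphi_N(r)/V_N(r)$ is the mean of $e^{-W}$ over the ball of radius $r$. It tends to $f_N(a)$ as $r\to0$.

Under (H), rescale to the unit ball and differentiate. Cauchy–Schwarz, (4), (5) and Lemma 6 give
$$\Big|\frac{d}{dr}\log\frac{\varphi_N(r)}{V_N(r)}\Big|=\frac1r\Big|E_{N,r}\sum_{l\le N}w_lb_l\Big|\le C\sum_{l\le N}\frac1{\sqrt{N\lambda_l}}.$$
Integrating from $0$ to $r$ proves (15).

Under (Loc), we use the standard fact that the mean of a $C^2$ function $f$ over a ball of radius $r$ in $\mathbb R^N$ differs from its central value by at most $r^2\sup|\Delta f|/(2N+4)$. For $f=e^{-W}$ and $\varepsilon\le r_0$, the relative error is therefore at most
$$\frac K2\sum_{j\le N}\frac{h^2}{\lambda_j}\le\frac K2\,\alpha.$$
By (14) this is at most $\frac12$ for small $\theta$, which proves (15).

**Step 3: the remaining coordinates.** Under either hypothesis, on the event $\sum_{j\le N}y_j^2\le\varepsilon^2$, the conditional mean of $\sum_{j>N}y_j^2$ given $Z_1,\dots,Z_N$ is at most $C_1T_N$ for a constant $C_1$. Put
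$$\eta=\min(\tfrac12,\sqrt\tau),\qquad r^2=\varepsilon^2-\frac{C_1T_N}\eta=\varepsilon^2\Big(1-\frac{C_1\tau}{\eta N}\Big).$$
By Step 1, $\tau/\eta\le2\tau+\sqrt\tau=o(N)$. So for small $\varepsilon$ we have $r^2\ge\varepsilon^2/2$ and $V_N(r)/V_N(\varepsilon)\ge e^{-C_1\tau/\eta}$. Markov's inequality gives
$$(1-\eta)\varphi_N(r)\le\varphi(a,\varepsilon)\le\varphi_N(\varepsilon).$$
Combining this with (15),
$$\Big|\log\frac{\varphi(a,\varepsilon)}{f_N(a)V_N(\varepsilon)}\Big|\le C\big(\alpha+\tau+\sqrt\tau\big).\tag{16}$$

**Step 4: conclusion.** Part (a) follows from (14) and (16). Part (c) follows from (16), the estimates $\alpha,\tau=o(N)$ and Stirling's formula.

For (b), put $t=\log\varepsilon^{-2}$ and $t_k=-\log(\theta k\lambda_k)$. The gaps $t_k-t_{k-1}$ tend to infinity, and $t_N\le t<t_{N+1}$. By (14),
$$\alpha\le Ce^{-(t-t_N)/2},\qquad\tau\le Ce^{-(t_{N+1}-t)}.$$
Remove the intervals $|t-t_k|\le\sqrt{t_k-t_{k-1}}$ for large $k$. Their lengths are $o(t_k-t_{k-1})$, so their union has density zero. Outside it, $t-t_N$ and $t_{N+1}-t$ both tend to infinity, so the right side of (16) tends to zero. ∎

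## References

[ABG] J.-B. Aubin, E. G. Bongiorno, A. Goia, The correction term in a small-ball probability factorization for random curves, *J. Multivariate Anal.* 189 (2022).

[AKLS] B. Ayanbayev, I. Klebanov, H. C. Lie, T. J. Sullivan, Γ-convergence of Onsager–Machlup functionals. Part II: Infinite product measures on Banach spaces, *Inverse Problems* 38 (2022); arXiv:2108.04598.

[BG] E. G. Bongiorno, A. Goia, Some insights about the small ball probability factorization for Hilbert random elements, arXiv:1501.04308; *Statist. Sinica* 27 (2017), 1949–1965, with erratum. Numbering refers to the arXiv version.

[Bo] V. I. Bogachev, *Gaussian Measures*, Amer. Math. Soc., 1998.

[DH] A. Delaigle, P. Hall, Defining probability density for a distribution of random functions, *Ann. Statist.* 38 (2010), 1171–1193.

[GS] I. Gasteratos, Z. Selk, On the Onsager–Machlup functional of the $\Phi^4$-measure, arXiv:2509.20471.

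[Li] M. A. Lifshits, On the lower tail probabilities of some random series, *Ann. Probab.* 25 (1997), 424–442.

[LST] H. Lambley, T. J. Sullivan, S. Taylor, On the Onsager–Machlup functional of the infinite-dimensional angular central Gaussian distribution and related measures, arXiv:2611.04781.

[NP] A. Nazarov, Y. Petrova, $L_2$-small ball asymptotics for Gaussian random functions: a survey, arXiv:2305.08927.
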